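\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Rq}{\mathcal{R}}
\newcommand{\Sq}{\mathcal{S}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\trp}{^{\mathsf{T}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\title[Mahler measure of $q$-deformed rational numbers]{Mahler measure of $q$-deformed rational numbers\\ and the volume of rational links}
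\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the logarithmic Mahler measures of the numerator and the denominator of a $q$-deformed rational number have a sum comparable to the length of its continued fraction, uniformly in the partial quotients.
For every irrational number, the denominator alone satisfies such an estimate for all but $O(\log k)$ of the first $k$ convergents.
We then bound the Mahler measure of the Jones polynomial from below by hyperbolic volume.
Its logarithm lies between two linear functions of the volume for hyperbolic closed $3$-braids of nonzero exponent sum, for highly twisted rational links, and for rational links with boundedly many crossings per twist region on average.
Exactly five nontrivial, nonsplit rational links have cyclotomic Jones polynomial.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

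The $q$-deformation of Morier-Genoud and Ovsienko \cite{MO20} replaces an irreducible fraction $x=r/s>1$ by a quotient $\Rq_x(q)/\Sq_x(q)$ of monic integer polynomials with values $r$ and $s$ at $q=1$.
These polynomials are entries of Burau matrices of $3$-braids \cite{MOV24}.
The combination
\[
J_x(q)=q\Rq_x(q)+(1-q)\Sq_x(q)
\]
is, up to a unit, the Jones polynomial at $t=-q^{-1}$ of the rational link $\LL_x$ \cite[Proposition A.1]{MO20}.
It is also the denominator of the left $q$-deformation of $1/x$, see \cite{BBL23} and \cite[Section 2]{BRY26}.

The cyclotomic factors of $\Sq_x$ have received much attention.
Miyamoto \cite{Miy26} determined when a given cyclotomic polynomial $\Phi_d$ divides $\Sq_x$, and proved that the remaining factor is irreducible in several families.
Evans, Veselov and Winn \cite{EVW} found thirteen infinite families and further sporadic fractions for which no factor remains, and called them Kronecker fractions.
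Our subject is the size of the non-cyclotomic part for arbitrary $x$.

We write $\int g$ for the mean of a function $g$ on the unit circle $\TT$.
The logarithmic Mahler measure of a nonzero Laurent polynomial $P$ is $m(P)=\int\log|P|$.
For monic $P$ it is the sum of $\log|\alpha|$ over the roots $\alpha$ outside $\TT$, so cyclotomic factors do not contribute to it.
Let $x=[a_1,\dots,a_k]$ be the regular continued fraction with $a_k\ge2$, and call $\ell(x)=k$ the \emph{length} of $x$.

\begin{mainthm}\label{thm:A}
Let $x>1$ be rational.
\begin{enumerate}
\item We have
\[
\frac{\ell(x)}{30}-7\le m(\Rq_x)+m(\Sq_x)\le3\ell(x).
\]
\item Let $P$ stand for one of $\Rq$, $\Sq$, $J$. Then $m(P_x)\le3\ell(x)$. If $y>1$ is a proper ancestor of $x$ in the Stern--Brocot tree, then
\[
m(P_x)+m(P_y)\ge\frac{\ell(x)}{30}-3\bigl(\ell(x)-\ell(y)\bigr)-13.
\]
\end{enumerate}
\end{mainthm}

The sizes of the partial quotients, and hence the degrees of the polynomials, do not enter these bounds.
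Part (2) is a gap principle of the kind familiar from Mumford's work on rational points.
For a fixed choice of $P$, call $x>1$ \emph{exceptional} if $m(P_x)<\ell(x)/100$.
Kronecker fractions are exceptional for $P=\Sq$.

\begin{maincor}\label{cor:B}
\begin{enumerate}
\item Among the first $k\ge2$ convergents of any irrational number greater than $1$, only $O(\log k)$ are exceptional. The implied constant is absolute.
\item If $k\ge2000$ and $a_1,\dots,a_{k-1}$ are given, then $[a_1,\dots,a_k]$ is exceptional for at most one $a_k\ge2$.
\end{enumerate}
\end{maincor}

It is easy to see that the polynomials are exponentially large on part of $\TT$.
The difficulty is that they might be exponentially small elsewhere.
Squier's Hermitian form \cite{Squ84} gives a relation between two neighbouring polynomials, and an $abc$ inequality for Mahler measures (Lemma~\ref{lem:abc}) shows that they cannot both be too small.

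We next turn to Jones polynomials.
Champanerkar and Kofman \cite{CK05} showed that the Mahler measure of the Jones polynomial $V_\LL$ converges under twisting, as hyperbolic volume does.
Silver, Stoimenow and Williams \cite[Corollary 2.3]{SSW06} proved that it stays bounded on alternating hyperbolic links of bounded volume.
They proved a similar statement for the Alexander polynomial and showed that there the converse is false.
We know of no earlier lower bound for $m(V_\LL)$ in terms of volume.

Up to mirror image, the hyperbolic rational links are the $\LL_x$ with $a_1\ge2$ and $k\ge2$.
The standard diagram has $k$ twist regions, with $a_1,\dots,a_k$ crossings, and the estimate of Gu\'eritaud and Futer \cite[Theorem B.3]{GF06} implies
\begin{equation}\label{eq:vol}
\tfrac23\,\ell(x)<\vol(\LL_x)<8\,\ell(x),
\end{equation}
where $\vol$ is the volume of the complement.
So $m(J_x)$ is comparable to the volume except on the sparse set described in Corollary~\ref{cor:B}.
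For $J_x$ we can say more, beginning with the case of measure zero.
Links with cyclotomic Jones polynomial were studied in \cite{CK06}, and infinitely many such prime knots were constructed in \cite{Mro}.

\begin{mainthm}\label{thm:C}
The only cyclotomic polynomials which divide some $J_x$ are $\Phi_4$ and $\Phi_5$.
The polynomial $J_{r/s}$ is a product of cyclotomic polynomials if and only if $r/s$ or $r/(r-s)$ is one of
\[
\frac21,\quad\frac52,\quad\frac{10}3,\quad\frac{25}7,\quad\frac{250}{57}.
\]
\end{mainthm}

\begin{mainthm}\label{thm:D}
There are absolute constants $c,A>0$ with the following properties.
Let $x=[a_1,\dots,a_k]>1$ and $K=(a_1+\dots+a_k)/k$.
\begin{enumerate}
\item If $x$ is not one of the fractions of \textup{Theorem~\ref{thm:C}}, then
\[
m(J_x)\ge\frac{c\,k}{K\log^4(2K)}.
\]
\item If at most $k/A$ of the $a_i$ are less than $A$, then $m(J_x)\ge ck$.
\end{enumerate}
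\end{mainthm}

By \eqref{eq:vol}, $m(J_x)$ is therefore comparable to the volume when $K$ is bounded, apart from the links of Theorem~\ref{thm:C}, and also when the link is highly twisted.
All but an exponentially small proportion of the fractions with a given sum $a_1+\dots+a_k$ have $K\le3$.
The same circle of ideas applies to closed $3$-braids.
Let $\Delta_\LL$ denote the one-variable Alexander polynomial.

\begin{mainthm}\label{thm:E}
Let $\LL$ be a hyperbolic link which is the closure of a $3$-braid with exponent sum $e$.
If $e\ne0$, then
\[
\frac{\vol(\LL)}{120}-3\le m(V_\LL)\le\vol(\LL)+200.
\]
If $e=0$, the upper bound still holds, and $m(V_\LL)+m(\Delta_\LL)\ge\vol(\LL)/120-7$.
\end{mainthm}

These results stop short of a linear lower bound for every single $m(\Sq_x)$ or $m(J_x)$.
We do not prove that exceptional fractions have bounded length, see Question~\ref{q:length}.
The numerical constants have not been optimized.

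Section~\ref{sec:prelim} contains elementary estimates and the Hermitian form.
Theorem~\ref{thm:A} and Corollary~\ref{cor:B} are proved in Section~\ref{sec:gap}, and Theorems~\ref{thm:C}, \ref{thm:D} and~\ref{thm:E} in Section~\ref{sec:jones}.

\section{Preliminaries}\label{sec:prelim}

For a nonzero $P\in\Z[q^{\pm1}]$ put $\bar P(q)=P(q^{-1})$ and $h(P)=\int\log^+|P|$.
By Jensen's formula, $m(P)$ is at least the logarithm of the absolute value of the leading coefficient.
In particular $0\le m(P)\le h(P)$.
On $\TT\setminus\{1\}$ we use the functions
\[
\tau=q+q^{-1},\qquad\eta=\frac4{|1-q|}.
\]
Note that $|1-q|^2=2-\tau$, $\eta\ge2$ and $\int\log\eta=\log4$.
The Poisson kernel at the point $1/2$ is $3/(5-2\tau)$.
Hence a nonzero polynomial $P$ satisfies
\begin{equation}\label{eq:poisson}
\log|P(1/2)|\le\int\frac{3\log|P|}{5-2\tau}\le3h(P).
\end{equation}

Put
\[
R_q=\begin{pmatrix}q&1\\0&1\end{pmatrix},\qquad L_q=\begin{pmatrix}q&0\\q&1\end{pmatrix},\qquad\one=\begin{pmatrix}1\\1\end{pmatrix}.
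\]
For a word $W$ in the letters $R$ and $L$, let $W_q$ be the corresponding product of matrices.
A \emph{syllable} of $W$ is a maximal run of equal letters.
The Stern--Brocot word of $x=[a_1,\dots,a_k]>1$ is $W=R^{a_1}L^{a_2}R^{a_3}\cdots$, where the last exponent is $a_k-1$ instead of $a_k$.
It has $\ell(x)$ syllables, and the ancestors of $x$ correspond to its prefixes.
The matrix description of $q$-deformed rational numbers (\cite[Section 4]{MO20}, see also \cite[Lemma 2.1]{Miy26}) reads
\[
(\Rq_x,\Sq_x)\trp=W_q\one.
\]
Thus $P_x=\lambda W_q\one$, where the row vector $\lambda$ is $(1,0)$, $(0,1)$ or $(q,1-q)$ for $P=\Rq$, $\Sq$ or $J$.

By induction, for any word $U$ both entries of $U_q\one$ are monic.
The degree of the first is the number of letters of $U$, and the degree of the second is the number of letters from the first $L$ on.
It follows that each $P_x$ is monic and that $\deg J_x=a_1+\dots+a_k$.
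Since $W$ begins with $R$, we also have $P_x(0)=1$.

\begin{lemma}\label{lem:size}
\begin{enumerate}
\item If a word $U$ has $j$ syllables, then $\|U_q\|\le\eta^j$ on $\TT\setminus\{1\}$, in the operator norm associated with the maximum norm.
\item Let $x>1$ and $k=\ell(x)$. For $P=\Rq,\Sq,J$ we have $P_x(1/2)\ge(3/2)^{k/2-1}$ and
\[
\frac k{15}-\frac17\le h(P_x)\le3k.
\]
For $P=\Rq,\Sq$ the upper bound can be replaced by $k\log4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) With $[a]_q=(1-q^a)/(1-q)$ we have
\[
R_q^a=\begin{pmatrix}q^a&[a]_q\\0&1\end{pmatrix},\qquad L_q^a=\begin{pmatrix}q^a&0\\q[a]_q&1\end{pmatrix}.
\]
Both have norm at most $1+2/|1-q|\le\eta$.

(2) By (1), $|\Rq_x|,|\Sq_x|\le\eta^k$ and $|J_x|\le3\eta^k$, which gives the upper bounds.
At $q=1/2$ all the matrices are nonnegative, and the lower right entries of $R_q$, $L_q$ and $L_qR_q$ are $1$, $1$ and $3/2$.
The word of $x$ contains $\lfloor(k-1)/2\rfloor$ disjoint copies of $LR$, so $\Sq_x(1/2)\ge(3/2)^{k/2-1}$.
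It begins with $R$, so $\Rq_x(1/2)\ge\Sq_x(1/2)$, and $J_x(1/2)$ is the mean of these two numbers.
The lower bound for $h(P_x)$ follows from \eqref{eq:poisson}.
\end{proof}

For $q\in\TT\setminus\{1\}$ we use the following normalization of Squier's form \cite{Squ84}:
\[
H(v,w)=v_1\bar w_1+v_2\bar w_2-\frac{v_1\bar w_2}{1-\bar q}-\frac{v_2\bar w_1}{1-q}.
\]
It is nondegenerate when $\tau\ne1$.

\begin{lemma}\label{lem:form}
The matrices $R_q$ and $L_q$ preserve $H$, and $H(\one,\one)=1$.
For $x>1$ we have
\begin{equation}\label{eq:pell}
|J_x|^2=2-\tau+(\tau-1)|\Rq_x|^2\quad\text{on }\TT.
\end{equation}
\end{lemma}

\begin{proof}
Expanding the squares shows that
\[
(2-\tau)H(v,v)=|(q-1)v_1+v_2|^2-(\tau-1)|v_2|^2=|qv_1+(1-q)v_2|^2-(\tau-1)|v_1|^2.
\]
The matrix $R_q$ multiplies $(q-1)v_1+v_2$ by $q$ and fixes $v_2$.
The matrix $L_q$ fixes $qv_1+(1-q)v_2$ and multiplies $v_1$ by $q$.
So both preserve $H$.
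Taking $v=\one$ gives $H(\one,\one)=1$, and taking $v=W_q\one$ gives \eqref{eq:pell}.
\end{proof}

\section{Mahler measure and length}\label{sec:gap}

\subsection{An $abc$ inequality}

Call a Laurent polynomial $F$ \emph{symmetric} if $\bar F=F$.
Its degree is its largest exponent.
The next lemma follows the Wronskian proofs of the Stothers--Mason theorem \cite{Sto81}, \cite{Mas84} and of Nevanlinna's second main theorem.
For other versions in the disc see \cite{Dya12}.
What matters here is that the leading coefficient of the Wronskian cancels the usual error term $\log N$.

\begin{lemma}\label{lem:abc}
Let $F,G\in\Z[q^{\pm1}]$ be nonzero and symmetric, of degrees $d\ne e$, and put $N=\max\{d,e\}$.
Then
\[
\int\log^+|F/G|\le m(F)+m(F-G)+\log\frac{36N}{|d-e|}.
\]
\end{lemma}

\begin{proof}
Put $\partial=q\,d/dq$, $E=F-G$ and
\[
\Omega=G\,\partial F-F\,\partial G,\qquad\Sigma=|\partial E/E|+|\partial F/F|+|\partial G/G|.
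\]
The leading coefficient of $\Omega$ is a nonzero multiple of $d-e$, so $m(\Omega)\ge\log|d-e|$.
Since $\Omega=F\,\partial E-E\,\partial F=G\,\partial E-E\,\partial G$, we have $|\Omega|\le|EF|\Sigma$ and $|\Omega|\le|EG|\Sigma$.
Hence
\[
|\Omega|\max\{1,|F/G|\}\le|EF|\,\Sigma,
\]
and it suffices to prove $\int\log\Sigma\le\log(36N)$.

Let $P$ be one of $E,F,G$, with nonzero roots $\alpha_1,\dots,\alpha_{2N'}$, where $N'\le N$.
Then
\[
\frac{\partial P}P=\frac12\sum_j\frac{q+\alpha_j}{q-\alpha_j}.
\]
On $\TT$ this equals $\overline{g_1}-g_2$, where
\[
g_1=\frac12\sum_{|\alpha_j|<1}\frac{1+\bar\alpha_jq}{1-\bar\alpha_jq},\qquad
g_2=\frac12\sum_{|\alpha_j|\ge1}\frac{1+q/\alpha_j}{1-q/\alpha_j}.
\]
Each $g_i$ is zero or has positive real part in the open unit disc, and $g_1(0)+g_2(0)=N'$.
Thus $|g_i|^{1/2}\le\sqrt2\operatorname{Re}g_i^{1/2}$.
The mean value property and Fatou's lemma give the classical bound $\int|g_i|^{1/2}\le\sqrt{2g_i(0)}$.
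Therefore $\int|\partial P/P|^{1/2}\le2\sqrt N$ and $\int\Sigma^{1/2}\le6\sqrt N$.
Concavity of the logarithm completes the proof.
\end{proof}

\begin{proposition}\label{prop:pair}
Let $P,Q,Y\in\Z[q^{\pm1}]$ be nonzero, with $Y$ symmetric.
Suppose that the degrees $d$ of $P\bar P$ and $e$ of $Y$ satisfy $|d-e|\ge\frac13\max\{d,e\}>0$.
Let $B\ge1$ be a function on $\TT$ with $b=\int\log B<\infty$ such that, almost everywhere,
\[
|Y|\le B^2\quad\text{and}\quad\bigl||P|^2+|Q|^2-Y\bigr|\le2B|PQ|.
\]
Then
\[
\max\{h(P),h(Q)\}\le2m(P)+2m(Q)+4b+8.
\]
\end{proposition}

\begin{proof}
The hypotheses give $|Q|^2\le B^2+2B|PQ|$, whence $|Q|\le3B\max\{1,|P|\}$.
It follows that
\begin{equation}\label{eq:hQ}
h(Q)\le h(P)+b+\log3
\end{equation}
and that
\[
|P\bar P-Y|\le|Q|^2+2B|PQ|\le5B|Q|\max\{1,|P|\}.
\]
Lemma~\ref{lem:abc} with $F=P\bar P$ and $G=Y$ now yields
\[
2h(P)-2b\le\int\log^+|P\bar P/Y|\le2m(P)+\bigl(m(Q)+h(P)+b+\log5\bigr)+\log108.
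\]
So $h(P)\le2m(P)+m(Q)+3b+\log540$.
Combine this with \eqref{eq:hQ}, $m(Q)\ge0$ and $\log1620<8$.
\end{proof}

\subsection{The gap principle}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The upper bounds follow from Lemma~\ref{lem:size}~(2).
Put $k=\ell(x)$.

(1) The vector $(\Rq_x,\Sq_x)\trp$ has norm $1$ for $H$.
Hence
\[
\bigl||\Rq_x|^2+|\Sq_x|^2-1\bigr|\le2\eta|\Rq_x\Sq_x|.
\]
Since $\deg\Rq_x\ge1$, Proposition~\ref{prop:pair} applies to $(\Rq_x,\Sq_x)$ with $Y=1$ and $B=\eta$.
With Lemma~\ref{lem:size}~(2) it gives
\[
\frac k{15}-\frac17\le2m(\Rq_x)+2m(\Sq_x)+4\log4+8,
\]
which implies the lower bound.

(2) If $\ell(y)=1$, the claimed lower bound is negative, so assume $\ell(y)\ge2$.
Write the word of $x$ as $W'U$, where $W'$ is the word of $y$.
Let $U$ have $u\ge1$ letters and $j$ syllables.
Then
\begin{equation}\label{eq:degrees}
j\le\ell(x)-\ell(y)+1,\qquad\deg P_x=\deg P_y+u.
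\end{equation}
Put $v=W'_qU_q\one$, $w=W'_q\one$ and $D=\det(v,w)$.
Up to a power of $q$, the polynomial $D$ is the difference of the two entries of $U_q\one$.
If $U=RU'$, this difference is $q$ times the first entry of $U'_q\one$.
If $U=LU'$, it is minus the second entry.
Thus $D\ne0$, and $D\bar D$ has degree at most $u-1$.

Let $\lambda=(\lambda_1,\lambda_2)$ be the row vector belonging to $P$, and put $\nu=(\lambda_2,-\lambda_1)\trp$.
Then $P_yv-P_xw=D\nu$.
Taking norms for $H$ gives
\[
|P_x|^2+|P_y|^2-2\operatorname{Re}\bigl(P_y\bar P_xH(v,w)\bigr)=Y,\qquad Y=H(\nu,\nu)D\bar D.
\]
Here $H(\nu,\nu)=1$ for $P=\Rq,\Sq$, and $H(\nu,\nu)=1-\tau$ for $P=J$.
So $Y$ is a nonzero symmetric integer Laurent polynomial of degree $e\le u$.
Put $B=\eta^{j+2}$.
Lemmas~\ref{lem:size}~(1) and~\ref{lem:form} give
\[
|H(v,w)|=|H(U_q\one,\one)|\le(2+\eta/2)\eta^j\le B,\qquad|Y|\le12\eta^{2j}\le B^2.
\]

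It remains to check the condition on degrees in Proposition~\ref{prop:pair}.
If $e\le\frac23\deg P_x$, it holds for the pair $(P_x,P_y)$.
Otherwise $\deg P_y\le\deg P_x-e<e/2$ by \eqref{eq:degrees}, and it holds for the pair $(P_y,P_x)$.
In both cases we obtain
\[
\frac k{15}-\frac17\le h(P_x)\le2m(P_x)+2m(P_y)+4(j+2)\log4+8.
\]
The bound for $j$ in \eqref{eq:degrees} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
Let $x$ and a proper ancestor $y$ both be exceptional.
Then $m(P_x)+m(P_y)<\ell(x)/50$, and Theorem~\ref{thm:A}~(2) gives $\ell(x)-\ell(y)>\ell(x)/225-13/3$.
Hence
\[
\ell(y)<\tfrac{449}{450}\,\ell(x)\quad\text{if }\ell(x)\ge2000.
\]
The convergents of an irrational number lie on one branch of the Stern--Brocot tree, and the $i$-th has length $i$ or $i-1$.
So from length $2000$ on, the lengths of the exceptional ones grow geometrically.
This proves (1).
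The fractions in (2) lie on one branch and have the same length, so no two of them are exceptional.
\end{proof}

\section{Jones polynomials and volume}\label{sec:jones}

\subsection{Cyclotomic Jones polynomials}

The values of $J_x$ at roots of unity of small order were studied in \cite{BRY26}, where it is noted that $J_x$ does not vanish at those of order $2$ and $3$.
We bound the multiplicities of the possible factors by means of the arc where $H$ is definite.
A similar device is used for trace polynomials of generalized triangle groups in \cite{HK16}.
The following lemma is a consequence of \cite[Theorem A3]{BBL23}, and we include a direct proof.

\begin{lemma}\label{lem:palin}
If $J_{r/s}$ is palindromic, then $s^2\equiv-1\pmod r$.
\end{lemma}

\begin{proof}
Let $W$ be the word of $x=r/s$, and put $M=W_qL_q$ and $n=\deg J_x$.
The first column of $M$ is $q(\Rq_x,\Sq_x)\trp$, and $\det M=q^n$.
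For the standard basis $e_1,e_2$ we compute
\[
H(Me_1,e_2)=\frac{qJ_x}{1-q},\qquad H(M^{-1}e_2,e_1)=-q^{-n}\,\frac{q\Rq_x+(1-q)M_{12}}{1-q}.
\]
These numbers are complex conjugate by Lemma~\ref{lem:form}.
Hence $q^n\bar J_x=q\Rq_x+(1-q)M_{12}$.
If $J_x$ is palindromic, then $M_{12}=\Sq_x$, and $\det M(1)=1$ becomes $rM_{22}(1)-s^2=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $x=r/s$.
We have $J_x(1)=r\ne0$.
At $q=e^{2\pi i/d}$ with $d\ge6$ we have $1\le\tau<2$, so $J_x(q)\ne0$ by \eqref{eq:pell}.
For $d=2$ and $d=3$, a zero of $J_x$ would give $|\Rq_x(q)|^2=4/3$ and $3/2$ respectively, whereas $|\Rq_x(q)|^2$ is an integer.
So only $\Phi_4$ and $\Phi_5$ can occur.

Suppose that $J_x=\Phi_4^a\Phi_5^b$, so that $r=2^a5^b$.
By \eqref{eq:pell},
\[
\tau^{2a}(\tau^2+\tau-1)^{2b}\le2-\tau\qquad(-2\le\tau\le1).
\]
Taking $\tau=-2$ gives $a\le1$.
If $a=0$, taking $\tau=-1/2$ gives $(25/16)^b\le5/2$, so $b\le2$.
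If $a=1$, taking $\tau=-2/3$ gives $(121/81)^b\le6$, so $b\le4$.
For each of the resulting values of $r$, Lemma~\ref{lem:palin} determines $s$ up to $s\mapsto r-s$.
This substitution replaces the link by its mirror image and reverses $J_x$.
We are left with $50/7$, $1250/443$ and the five fractions below, for which multiplying the matrices gives the last column.
\begin{center}
\begin{tabular}{lll}
\toprule
$x$ & word & $J_x$\\
\midrule
$2/1$ & $R$ & $\Phi_4$\\
$5/2$ & $R^2L$ & $\Phi_5$\\
$10/3$ & $R^3L^2$ & $\Phi_4\Phi_5$\\
$25/7$ & $R^3LRL^2$ & $\Phi_5^2$\\
$250/57$ & $R^4L^2RLR^2L^3$ & $\Phi_4\Phi_5^3$\\
\bottomrule
\end{tabular}
\end{center}
For $50/7=[7,7]$ the degree of $J_x$ is $14$, while $\Phi_4\Phi_5^2$ has degree $10$.
Finally, $J_x\equiv\Sq_x\pmod{q^2}$, and the formula for $L_q^a$ shows that each syllable $L^a$ adds $1$ to the coefficient of $q$ in $\Sq_x$.
For $1250/443=[2,1,4,1,1,1,1,4,1,2]$ this coefficient is $5$, while in $\Phi_4\Phi_5^4$ it is $4$.
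\end{proof}

\subsection{Rational links}

Put $\phi_x=\log|J_x/(1-q)|$.
Then $\int\phi_x=m(J_x)$, and \eqref{eq:pell} shows that
\begin{equation}\label{eq:sign}
(\tau-1)\phi_x\ge0\quad\text{almost everywhere on }\TT.
\end{equation}
Both parts of Theorem~\ref{thm:D} come from the fact that a polynomial of small measure cannot keep this sign pattern.
For part (1) we need a form of the equidistribution of algebraic numbers of small height, due to Mignotte \cite{Mig89} and Bilu \cite{Bil97}.
We recall the standard proof by discriminants.

\begin{lemma}\label{lem:equi}
For every trigonometric polynomial $\omega$ there is a constant $C_\omega$ such that every monic irreducible $f\in\Z[q]$ of degree $d\ge2$ satisfies
\[
\Bigl|\int\omega\log|f|\Bigr|\le C_\omega\Bigl(m(f)+\sqrt{d\,(m(f)+\log d)}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $\alpha_1,\dots,\alpha_d$ be the roots of $f$.
Put $\beta_j=\alpha_j$ if $|\alpha_j|\le1$ and $\beta_j=1/\bar\alpha_j$ otherwise, and let $p_l=\sum_j\beta_j^l$.
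On $\TT$ we have $\log|f|=m(f)+\sum_j\log|1-\bar\beta_jq|$.
So for $l\ge1$ the Fourier coefficients of $\log|f|$ of index $\pm l$ have modulus $|p_l|/(2l)$.

Put $\rho=1-1/d$.
For $|z|\le1$ we have $|1-\rho z|^2-\rho|1-z|^2=(1-\rho)(1-\rho|z|^2)\ge0$.
Therefore
\[
\frac{|\alpha_i-\alpha_j|}{\max\{1,|\alpha_i|\}\max\{1,|\alpha_j|\}}\le|1-\beta_i\bar\beta_j|\le\rho^{-1/2}|1-\rho\beta_i\bar\beta_j|.
\]
The discriminant of $f$ is a nonzero integer, so multiplying over $i\ne j$ gives
\[
0\le2d\,m(f)+\frac d2+\sum_{i\ne j}\log|1-\rho\beta_i\bar\beta_j|.
\]
The corresponding sum over all $i,j$ equals $-\sum_{l\ge1}\rho^l|p_l|^2/l$, and each diagonal term is at least $-\log d$.
Hence $\rho^l|p_l|^2/l\le2d(m(f)+\log d)$ for every $l$.
Since $\rho\ge1/2$, the lemma follows.
\end{proof}

We also use the following consequence of Dobrowolski's theorem \cite{Dob79}.
There is an absolute constant $c_0>0$ such that
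\begin{equation}\label{eq:dob}
m(f)\ge c_0/\log^3d
\end{equation}
for every monic irreducible non-cyclotomic $f\in\Z[q]$ of degree $d\ge2$.

\begin{proof}[Proof of Theorem~\ref{thm:D}~(1)]
Put $m=m(J_x)$ and $n=\deg J_x=Kk$.
The function $\log|1-q|$ is the Poisson integral of its boundary values.
So Lemma~\ref{lem:size}~(2), \eqref{eq:poisson} and \eqref{eq:sign} give
\begin{equation}\label{eq:first}
\frac k5\le\log\bigl(2J_x(1/2)\bigr)\le\int\frac{3\phi_x}{5-2\tau}
=m+\int\frac{2(\tau-1)\phi_x}{5-2\tau}\le m+2\int(\tau-1)\phi_x.
\end{equation}

Next we choose a test function, independent of $x$, which discards the cyclotomic factors.
Put $g_d=(\tau-1)\log|\Phi_d|$ for $d=4,5$.
Let $q_1,q_2\in\TT$ be points with $\tau=-2$ and $\tau=-1/2$.
The functions $g_d$ are integrable and continuous at these points, and
\[
g_4(q_1)+g_4(q_2)=-\tfrac32\log2<0,\qquad g_5(q_1)+g_5(q_2)=-\tfrac32\log\tfrac54<0.
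\]
Let $w_0$ be the sum of the Fej\'er kernels of a large order centred at $q_1$ and $q_2$.
Then $w_0\ge0$ and $\int w_0g_d<0$ for $d=4,5$.
Adding $1$ to a large multiple of $w_0$, we obtain a trigonometric polynomial $w\ge1$ with $\int wg_d\le0$ for $d=4,5$.
Put $\omega=(\tau-1)w$.

By Theorem~\ref{thm:C} we can write $J_x=\Phi_4^a\Phi_5^b\prod_if_i$ with monic irreducible non-cyclotomic $f_i$, not necessarily distinct.
Their degrees $d_i$ are at least $2$, since $J_x(0)=1$.
By \eqref{eq:sign} and the choice of $w$,
\[
\int(\tau-1)\phi_x\le\int\omega\phi_x\le\sum_i\int\omega\log|f_i|-\int\omega\log|1-q|.
\]
From \eqref{eq:first}, Lemma~\ref{lem:equi} and the Cauchy--Schwarz inequality we get
\[
k\le C_1\Bigl(1+m+\sqrt{n\bigl(m+\textstyle\sum_i\log d_i\bigr)}\Bigr).
\]
Here and below the $C_i$ are absolute constants.
Let $D\ge3$.
If $d_i\le D$, then $\log d_i\le c_0^{-1}m(f_i)\log^4D$ by \eqref{eq:dob}.
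If $d_i>D$, then $\log d_i\le d_i(\log D)/D$.
Hence
\[
k\le C_2\Bigl(1+m+\sqrt{nm}\,\log^2D+n\sqrt{(\log D)/D}\Bigr).
\]
Take $D=(C_3K)^3$, with $C_3$ so large that the last term contributes at most $k/2$.
If $k\ge6C_2$, then one of $m$ and $\sqrt{nm}\,\log^2D$ is at least $k/(6C_2)$, and either alternative gives the claimed bound.
If $k<6C_2$, we use that $J_x$ has a non-cyclotomic factor, of degree at most $n<6C_2K$.
The bound then follows from \eqref{eq:dob}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}~(2)]
Suppose that no constants work.
Then there is a sequence of fractions $x$, satisfying the hypothesis with $A\to\infty$, such that $m(J_x)/k\to0$.

We first evaluate $J_x$ on the disc $|q|\le1/10$.
Put
\[
\Lambda=1+\frac q{(1-q)^2}=\frac{\Phi_6}{(1-q)^2}.
\]
The polynomial $J_x$ is the product of the row vector $(q,1-q)R_q^{a_1}=(q^{a_1+1},\,q[a_1]_q+1-q)$, of $\lfloor(k-1)/2\rfloor$ matrices
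\[
L_q^aR_q^b=\begin{pmatrix}q^{a+b}&q^a[b]_q\\q^{b+1}[a]_q&1+q[a]_q[b]_q\end{pmatrix}\qquad(a,b\ge1),
\]
and of a column vector.
The latter is $\one$ for odd $k$ and $(q^{a_k-1},[a_k]_q)\trp$ for even $k$.
In both cases it lies in the cone $|v_1|\le|v_2|$.
Each of the matrices preserves this cone and multiplies $v_2$ by a number within $1/5$ of $1$.
On the cone, the row vector also returns $v_2$ times such a number.
In particular $J_x$ has no zero in the disc.
When the partial quotients involved are at least $A$, the multiplier is $\Lambda+O(10^{-A})$ for a matrix and $(1-q)\Lambda+O(10^{-A})$ for the row vector.
At most $k/A$ factors involve a smaller partial quotient.
Thus, uniformly on the disc,
\[
\log\Bigl|\frac{J_x}{1-q}\Bigr|=\lceil k/2\rceil\log|\Lambda|-\varepsilon\log|1-q|+o(k),
\]
where $\varepsilon=1$ for even $k$ and $\varepsilon=0$ for odd $k$.
After passing to a subsequence, the functions $u_x=k^{-1}\log|J_x/(1-q)|$ converge there to
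\[
u=\alpha\log|\Lambda|-\beta\log|1-q|\qquad(\alpha\ge1/2).
\]

By Lemma~\ref{lem:size}~(2) the means $\int\phi_x^+/k$ are bounded, and $\int\phi_x\ge0$.
So the functions $\phi_x/k$ are bounded in $L^1(\TT)$, and we may assume that they converge weakly to a signed measure $\mu$.
By \eqref{eq:sign} we have $(\tau-1)\mu\ge0$.

Let $U_x$ be the Poisson integral of $\phi_x/k$.
Then $U_x\ge u_x$ in the unit disc, and $U_x(0)-u_x(0)=m(J_x)/k\to0$.
On $|q|<1/10$ the difference $U_x-u_x$ is harmonic, so it tends to $0$ by Harnack's inequality.
Hence the Poisson integral of $\mu$ equals $u$ near $0$, and therefore on the whole unit disc.
All zeros and poles of $\Lambda$ lie on $\TT$, so $u$ is the Poisson integral of its boundary values.
Thus $\mu$ has density $u$.
But $u(e^{i\theta})\to-\infty$ as $\theta\to\pi/3$, while $\tau>1$ for $0<\theta<\pi/3$.
This contradicts $(\tau-1)\mu\ge0$.
\end{proof}

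\subsection{Closed $3$-braids}

Futer, Kalfagianni and Purcell \cite[Section 5]{FKP10} showed that a $3$-braid with hyperbolic closure $\LL$ is conjugate to
\[
\beta=(\sigma_1\sigma_2)^{3j}\sigma_1^{a_1}\sigma_2^{-b_1}\cdots\sigma_1^{a_g}\sigma_2^{-b_g}\qquad(j\in\Z,\ g,a_i,b_i\ge1),
\]
and that
\begin{equation}\label{eq:fkp}
4v_3g-277<\vol(\LL)<4v_8g,\qquad v_3=1.0149\ldots,\quad v_8=3.6638\ldots.
\end{equation}
At $t=-q$ the reduced Burau representation sends $\sigma_1$ to $R_q$, $\sigma_2^{-1}$ to $q^{-1}L_q$ and $(\sigma_1\sigma_2)^3$ to the scalar $-q^3$.
Let $M$ be the image of $\beta$ and put $T=\tr M$.
Then $\det M=q^e$.
Up to units, the Jones and Alexander polynomials of $\LL$ at $t=-q$ are
\begin{equation}\label{eq:jones}
V_\LL=T-\tau,\qquad\Delta_\LL=(1-T+q^e)/\Phi_6,
\end{equation}
see \cite{Jon87}.

\begin{proof}[Proof of Theorem~\ref{thm:E}]
Up to a unit, $T$ is the trace of $W_q$ for $W=L^{b_1}R^{a_2}\cdots L^{b_g}R^{a_1}$.
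As in Lemma~\ref{lem:size}, this trace is at least $(3/2)^g$ at $q=1/2$, and its modulus on $\TT$ is at most $2\eta^{2g}$.
Hence
\[
g/8\le h(T)\le2g\log4+\log2,\qquad|h(V_\LL)-h(T)|\le\log3.
\]
The upper bound follows from $m(V_\LL)\le h(V_\LL)$ and \eqref{eq:fkp}.

Since $M$ preserves $H$, we have $\bar T=\tr M^{-1}=q^{-e}T$.
Write $q=e^{i\theta}$.
Then $q^{-e/2}T$ is real, and taking the imaginary part of $q^{-e/2}(T-\tau)$ gives
\[
|V_\LL|\ge|\cos\theta\,\sin(e\theta/2)|.
\]
If $e\ne0$, the logarithm of the right-hand side is nonpositive and has mean $-\log4$.
Therefore $m(V_\LL)\ge h(V_\LL)-\log4\ge g/8-\log12$, and \eqref{eq:fkp} gives the lower bound.

Let $e=0$, and let $n\ge2g$ be the number of letters of $W$.
The polynomial $\tr W_q$ has constant term $1$ and satisfies $q^n\,\overline{\tr W_q}=\tr W_q$.
So $T$ is symmetric of degree $n/2\ge g$, and in particular $\Delta_\LL\ne0$.
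For $g=1$ the claimed bound is negative, so assume $g\ge2$.
Apply Lemma~\ref{lem:abc} to $F=T-\tau$ and $G=2-\tau$.
By \eqref{eq:jones} and $|G|\le4$, it gives
\[
h(V_\LL)-\log4\le m(V_\LL)+m(\Delta_\LL)+\log72.
\]
Thus $m(V_\LL)+m(\Delta_\LL)\ge g/8-\log864$, and \eqref{eq:fkp} completes the proof.
\end{proof}

\subsection{Further questions}

\begin{question}\label{q:length}
Are there constants $c,C>0$ such that $m(\Sq_x)\ge c\,\ell(x)-C$ and $m(J_x)\ge c\,\ell(x)-C$ for all rational $x>1$?
\end{question}

A positive answer for $\Sq_x$ would bound the length of Kronecker fractions.
The proof of Theorem~\ref{thm:D} does not carry over to $\Sq_x$, which can vanish on the arc $\tau>1$.
For $J_x$, a natural case left open by Theorem~\ref{thm:D} is that of $[a_1,1,a_3,1,a_5,\dots]$ with large $a_1,a_3,a_5,\dots$.
We also do not know whether $m(\Delta_\LL)$ can be omitted from Theorem~\ref{thm:E} when $e=0$.

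\end{document}
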